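\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage}

\numberwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{statement}[equation]{Statement}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{construction}[equation]{Construction}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\KG}{\widehat{K_\Gamma}}
\newcommand{\CG}{\mathscr C_{\widehat{K_\Gamma}}}
\newcommand{\hMod}{\widehat{\Mod}}

\title{Commuting lifts and the tropical section conjecture}
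\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The main theorem of Li, Litt, Salter and Srinivasan's \emph{Surface bundles and the section conjecture} asserts that, in characteristic zero, the generic curve with reduction type $\Gamma$ has no $\pi_1$-section if $\Gamma$ is a contraction of a certain cycle or of a symmetric tree. As stated this is false: some of these curves have rational points. We give a short proof of every instance that is true, and we construct a section in every other instance.

The proof has two steps. A valuation shows that a section would give commuting lifts of a Dehn multitwist and a symmetry of a surface, and a fixed point argument on finite covers shows that there are no such lifts. The argument applies to any stable graph with an automorphism of prime order that moves every vertex. We also recover the abelian and $2$-nilpotent forms of the result.
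\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to give a simple proof of the main geometric theorem of Li, Litt, Salter and Srinivasan \cite[Theorem 1.3.1]{LLSS}, in the largest generality in which it holds. The printed statement needs a symmetry hypothesis, as Example \ref{ex:counter} shows. Theorem \ref{thm:main} supplies such a hypothesis, and Theorem \ref{thm:classification} decides the question for every graph in the printed statement. We use no result of \cite{LLSS}.

\subsection{The section conjecture}
A smooth projective geometrically connected curve $C$ over a field $F$ has a fundamental exact sequence
\begin{equation}\label{eq:fes}
1\to \pi_1^{\text{\'et}}(C_{\overline F})\to \pi_1^{\text{\'et}}(C)\to \Gal(\overline F/F)\to 1 .
\end{equation}
We say that $C$ \emph{has a section} if this sequence splits. Rational points give sections, and sections persist under extension of $F$. Grothendieck's section conjecture predicts that, over suitable fields and in genus at least $2$, rational points correspond bijectively to conjugacy classes of sections. A curve with no section is said to satisfy the conjecture \emph{trivially}.

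We write $L^i$ for the closed lower central series. We say that $C$ has a section \emph{modulo $L^i$} if \eqref{eq:fes} splits after its first two terms are divided by $L^i\pi_1^{\text{\'et}}(C_{\overline F})$.

\subsection{The tropical section conjecture}
Throughout, $k$ is a field of characteristic $0$. Let $\Gamma$ be a stable graph of genus $g>2$, and let $Z_\Gamma\subset\overline{\mathscr M_{g,k}}$ be the stratum of curves with dual graph $\Gamma$. Let $\KG$ be the fraction field of the complete local ring at the generic point of $Z_\Gamma$ (see Section \ref{sec:strata}), and let $\CG$ be the universal curve over this field. The \emph{tropical section conjecture} of \cite{LLSS} predicts that $\CG$ never has a section. The main theorem there is the following.

\begin{statement}[{\cite[Theorem 1.3.1]{LLSS}}]\label{st:llss}
The curve $\CG$ has no section if $\Gamma$ is obtained by contracting edges from
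\begin{enumerate}
\item the cycle $C_{g-1}$ on $g-1$ vertices of genus $1$, or
\item a stable tree $T_g$ of even genus with an involution fixing no vertex and stabilizing a unique edge.
\end{enumerate}
\end{statement}

Both parts of this statement, and hence the conjecture, have counterexamples.

\begin{example}\label{ex:counter}
Let $\Gamma$ be the triangle with vertices of genus $1,2,3$, which is a contraction of $C_6$. Alternatively, let $\Gamma$ be the path with vertices of genus $2,1,3$, which is a contraction of the symmetric path with genera $2,1,1,2$. In either case neither $\Gamma$ nor the generic curve of type $\Gamma$ has a nontrivial automorphism. So the universal stable curve is defined over the complete local ring, and all components and nodes of its special fiber are defined over the residue field.

The genus one component contains two nodes $P_1,P_2$. The class $P_1-P_2$ is not $2$-torsion, because the curve is generic. The point linearly equivalent to $2P_1-P_2$ is therefore a rational point of the special fiber which is not a node. By Hensel's lemma it lifts to a $\KG$-point of $\CG$.
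\end{example}

The gap is in the proofs of \cite[Corollaries 6.1.2 and 6.1.7]{LLSS}, which use a map from the completed field of a stratum to a completed field attached to a deeper stratum. Such a map need not exist. The closure of the first stratum may have several branches along the second, and the symmetry used to obstruct sections may permute them.

\subsection{Main results}
\subsubsection{Geometric results}
It is enough to require that the contraction respect the symmetry. Automorphisms of graphs are understood to act on half-edges and to preserve genera.

\begin{theorem}\label{thm:main}
Let $\Gamma'$ be a stable graph of genus $g>2$ with an automorphism of prime order that fixes no vertex. Let $\Gamma$ be obtained from $\Gamma'$ by contracting a set of edges invariant under this automorphism. Then $\CG$ has no section.
\end{theorem}

This applies to $C_{g-1}$ with any rotation of prime order, and to $T_g$ with its involution. Contracting all edges gives the generic curve of every genus $g\geq 3$.

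Every graph in Statement \ref{st:llss} is a cycle or a tree, where a single vertex counts as a tree. The next theorem therefore settles all of its cases.

\begin{theorem}\label{thm:classification}
Let $\Gamma$ be a stable graph of genus $g>2$.
\begin{enumerate}
\item If $\Gamma$ is a cycle, then $\CG$ has a section if and only if $\Aut(\Gamma)$ is trivial.
\item If $\Gamma$ is a tree, then $\CG$ has a section if and only if $\Aut(\Gamma)$ fixes a half-edge, or fixes a vertex of genus $h\leq 1$ with $\gcd(2h-2,m_1,\dots,m_r)=1$. Here the $m_i$ are the sizes of the orbits of $\Aut(\Gamma)$ on the half-edges at that vertex.
\end{enumerate}
\end{theorem}

As in \cite{LLSS}, for $C_{g-1}$ and $T_g$ the obstruction is visible in a nilpotent quotient.

\begin{theorem}\label{thm:nilpotent}
Keep the hypotheses of Theorem \ref{thm:main}.
\begin{enumerate}
\item If the automorphism stabilizes no edge, then $\CG$ has no section modulo $L^2$.
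\item If $\Gamma'$ is a tree, then $\CG$ has no section modulo $L^3$.
\end{enumerate}
\end{theorem}

From this we recover \cite[Theorem 1.3.2]{LLSS}, on the generic curve with a divisor class of degree one, as Corollary \ref{cor:pic}. We do not treat positive characteristic, the orders of the obstruction classes of \cite{LLSS}, or the $p$-adic results of that paper.

\subsubsection{Topological results}
Theorem \ref{thm:main} is the combination of two propositions. The automorphism of $\Gamma'$ gives a periodic homeomorphism $U$ of a surface, which commutes with the Dehn multitwist $T$ about the curves indexed by the edges. By Proposition \ref{prop:valuation}, a section of $\CG$ yields commuting lifts of $T$ and $U$ through the profinite Birman sequence. By Proposition \ref{prop:covers}, no such lifts exist.

\subsection{Relation to previous work}
The idea of obstructing sections by a surface bundle over the torus, with a multitwist and a symmetry as its monodromy, is due to Li, Litt, Salter and Srinivasan. They treat cycles and trees separately, using two obstruction classes and their Gysin images. For trees they also need non-abelian cocycle computations and a compactification of the universal Picard variety. The proof of Theorem \ref{thm:main} uses none of these and handles both cases at once. The generic curve of genus $g\geq5$ was first treated by Hain \cite{Hain}. Luo and Watanabe \cite{LW} have recently extended his methods to prove the section conjecture for generic pointed curves over finitely generated fields.

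Studying sections through fixed points on the dual graphs of covers is the method of Pop--Stix \cite{PS}, Mochizuki \cite{Moc} and Hoshi--Mochizuki \cite{HM4}. The first step of Proposition \ref{prop:covers} is close to the observation on cyclic $p$-groups in \cite{Moc}. Those works use arithmetic input, such as an infinite cyclotomic character, which is not available over $\C$. We use instead the definiteness of the Picard--Lefschetz form, another familiar tool in that subject \cite{HM}. The second step is an elementary form of the connectedness of fixed sets in profinite trees \cite{ZM}, which also underlies Harpaz's section conjecture for graphs \cite{Harpaz}. The comparison of the lifts of a twist based on the two sides of a curve appears in \cite{LLSS} and in work of Chen \cite{Chen}. The sections that we attach to nodes are a version of Deligne's tangential base points \cite[\S15]{Deligne}; compare \cite{HM4}.

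\subsection{Structure of the paper}
Section \ref{sec:moduli} recalls standard facts about moduli of curves and passes from sections to commuting lifts. Section \ref{sec:topology} contains the topological argument. In Section \ref{sec:consequences} we deduce Theorem \ref{thm:main}, and then deal with the remaining cases of Theorem \ref{thm:classification}. Nilpotent quotients are treated in the appendix, Section \ref{sec:nilpotent}.

\section{The moduli space of curves and commuting lifts}\label{sec:moduli}

\subsection{Boundary strata}\label{sec:strata}
We recall the local structure of $\overline{\mathscr M_{g,k}}$ from \cite[\S1]{DM} and \cite[Lemma 2.2.3]{AV}. Its completion at the generic point of $Z_\Gamma$ has the form $[\Spec R/G]$. Here $R=\kappa[[t_e]]$ has one variable for each edge of $\Gamma$, and $G$ is a finite group, which acts faithfully since $g>2$. The ring $R^G$ is the complete local ring of the coarse space, and $\KG=\Frac(R)^G$.

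The group $G$ acts on the universal stable curve $\mathscr X$ over $R$. We take $\kappa$ large enough that all components, nodes and branches of the special fiber $X$ are rational, and the node $e$ has formal equation $xy=t_e$. The subgroup $G_0\subset G$ acting trivially on $\kappa$ consists of automorphisms of $X$.

\subsection{Mapping class groups}\label{sec:mcg}
Let $\Sigma_g$ be a closed oriented surface of genus $g\geq2$, and let $\pi=\pi_1(\Sigma_g)$. The profinite completion $\widehat\pi$ has trivial center, and the completed Birman sequence
\begin{equation}\label{eq:birman}
1\to\widehat\pi\to\hMod(g,1)\to\hMod(g)\to1
\end{equation}
is exact \cite{Anderson}. It is the sequence of \'etale fundamental groups of the universal curve $\mathscr C_g\to\mathscr M_g$ over $\C$ \cite{Oda}. For any curve of genus $g$ over an extension of $k$, the sequence \eqref{eq:fes} is pulled back from that of $\mathscr C_{g,k}\to\mathscr M_{g,k}$.

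A \emph{lift} of a mapping class will mean a preimage of it in $\hMod(g,1)$. As $\widehat\pi$ has trivial center, lifts of commuting classes commute if and only if the automorphisms of $\widehat\pi$ that they induce commute.

A \emph{multicurve} $c$ is a set of disjoint, essential, pairwise non-isotopic simple closed curves. We identify them with the edges of the dual graph of $c$, so that deleting curves corresponds to contracting edges. We write $T_e$ for the Dehn twist about $e$.

We use the following description of the boundary of Teichm\"uller space $\mathcal T$; see \cite[X.9 and XV.8]{ACG} or \cite{HK}. The marked stable curves in which exactly $c$ is pinched form a product $\mathcal T(c)$ of smaller Teichm\"uller spaces, so $\mathcal T(c)$ is connected. A point $x\in\mathcal T(c)$ has a universal deformation over a polydisc with coordinates $z=(z_i)$ and $(t_e)_{e\in c}$, where $t_e=0$ is the locus on which the node $e$ persists. The $z_i$ are local coordinates on $\mathcal T(c)$. The marking maps the universal cover of $\{\prod t_e\neq0\}$ to $\mathcal T$, and the loop around $t_e=0$ acts as $T_e$. These charts are compatible with change of $x$ and with the action of $\Mod(g)$.

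\subsection{From sections to commuting lifts}

\begin{proposition}\label{prop:valuation}
Let $c\subset c'$ be multicurves on $\Sigma_g$, with $g>2$, and let $\Gamma$ be the dual graph of $c$. Let $S$ be a mapping class preserving both $c$ and $c'$, and let $O_1,\dots,O_r$ be its orbits on $c'$. Let $\mathcal A$ be the abelian group generated by $S$ and the multitwists $T_{O_i}=\prod_{e\in O_i}T_e$.

If $\CG$ has a section, then the elements of $\mathcal A$ have pairwise commuting lifts. If it has a section modulo $L^j$, they have lifts that commute modulo $L^j\widehat\pi$.
\end{proposition}

\begin{proof}
Enlarging $k$ enlarges $\KG$, so we may assume $\C\subset k$. Let $K=k(\mathscr M_g)$. We will find commuting preimages of the generators of $\mathcal A$ in the decomposition group of a valuation of $K$.

Suppose first that $k=\C$. Let $K_\infty$ be the union of the function fields of the varieties $\mathcal T/\Lambda$, for $\Lambda\subset\Mod(g)$ of finite index. Then $\Gal(K_\infty/K)=\hMod(g)$. Fix $x\in\mathcal T(c')$. Any $f\in K_\infty$ is algebraic over $K$ and is fixed by all the $T_e^n$, for some $n>0$. So near $x$ it is a quotient of convergent power series in $z$ and the $t_e^{1/n}$. Give the monomial $z^\beta\prod t_e^{a_e}$ the degree
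\[
\Big(\sum_{e\in c}a_e,\ \sum_{e\in O_1}a_e,\ \dots,\ \sum_{e\in O_r}a_e\Big)\in\mathbb Q^{r+1},
\]
and order $\mathbb Q^{r+1}$ lexicographically. Taking the least degree that occurs in a series defines a valuation $\nu_x$ on $K_\infty$.

This valuation does not depend on the coordinates. Indeed, the series of value at least $d$ form the ideal generated by the monomials $\prod t_e^{a_e}$ of degree at least $d$, and each $t_e$ is well defined up to a unit. The value of a series $\sum_a f_a(z)t^a$ depends only on which $f_a$ vanish identically, so $\nu_x(f)$ is locally constant in $x$. Since $\mathcal T(c')$ is connected, $\nu=\nu_x$ is independent of $x$. It has three properties.
\begin{enumerate}
\item[(a)] \emph{$S$ preserves $\nu$.} It carries a chart at $x$ to a chart at $Sx$, permuting the $t_e$. This preserves degrees, because $S$ preserves $c$ and each $O_i$.
\item[(b)] \emph{Each $T_{O_i}$ lies in the inertia group of $\nu$.} It multiplies each monomial by a root of unity that depends only on its degree, so it acts trivially on the residue field.
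\item[(c)] \emph{On $K$, the first coordinate $\nu_0$ of $\nu$ is the order of vanishing along $Z_\Gamma$.} This is because $\{t_e=0: e\in c\}$ is a branch of the closure of $Z_\Gamma$.
\end{enumerate}
For general $k$, replace $K_\infty$ by $\Frac(K_\infty\otimes_\C k)$, which does not change the Galois group, and use series with coefficients in $k$. Then $\nu(\sum f_i\otimes\lambda_i)=\min\nu(f_i)$ whenever the $\lambda_i\in k$ are linearly independent over $\C$, and (a)--(c) still hold.

Extend $\nu$ to $\overline K$, and let $I\subset D\subset\Gal(\overline K/K)$ be its inertia and decomposition groups. We use two standard facts \cite[\S\S5.2--5.3]{EP}. First, $I$ and $D$ surject onto the corresponding subgroups of $\hMod(g)$. Second, in residue characteristic zero an element $\tau\in I$ is determined by the residues of the ratios $\tau(f)/f$, which are roots of unity depending only on $\nu(f)$. As $D$ preserves $\nu$ and fixes all roots of unity, $I$ is central in $D$. By (a) and (b) we can choose a preimage of $S$ in $D$ and preimages of the $T_{O_i}$ in $I$. They generate an abelian subgroup of $D$ mapping onto $\mathcal A$.

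Finally, $D$ preserves $\nu_0$, so it lies in the absolute Galois group of the completion $K_{\nu_0}$. By (c), $\nu_0$ is the restriction of the $\mathfrak m_R$-adic valuation of $\Frac(R)$, for which $K$ is dense in $\KG$. Hence $\KG\subset K_{\nu_0}$. (If $c$ is empty, both fields are $K$.) A section of $\CG$ thus lifts $D\to\hMod(g)$ to a homomorphism $D\to\hMod(g,1)$, and the image of our abelian subgroup contains the required lifts. The same argument applies modulo $L^j$.
\end{proof}

\section{Surface bundles over the torus}\label{sec:topology}

\subsection{A multitwist and a symmetry}

\begin{construction}\label{con:TU}
Let $\Gamma'$ be a stable graph of genus at least $2$, with an automorphism of prime order $p$ that fixes no vertex. Give the edges positive integer weights $w_e$, invariant under the automorphism.

For each orbit of vertices take $p$ copies of a bordered surface of the appropriate type, with parametrized boundary. Join these pieces by annuli $A_e=\R/\Z\times[0,1]$, one for each edge, to form a closed oriented surface $\Sigma$. Let $U$ be the homeomorphism of order $p$ that permutes the copies cyclically. In coordinates it maps each annulus to its image either by the identity or by the flip $(\theta,r)\mapsto(-\theta,1-r)$. Let $T$ be the identity outside the annuli, and let
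\[
T(\theta,r)=(\theta+w_er,\ r)\quad\text{on }A_e .
\]
Then $T$ represents $\prod T_e^{w_e}$, and the homeomorphisms $T$ and $U$ commute.
\end{construction}

\subsection{Fixed points on finite covers}
For Theorem \ref{thm:main} we need only the first assertion below, with all weights equal to $1$.

\begin{proposition}\label{prop:covers}
Suppose that $T$ and $U$ have commuting lifts $\widehat T$ and $\widehat U$. Then $p=2$, and $U$ flips an edge of even weight. This edge can be chosen to be stable under every mapping class that preserves the multicurve and has a lift commuting with $\widehat U$.
\end{proposition}

\begin{proof}
By a \emph{cover} we mean a surface $Y=\widetilde\Sigma/N$, where $\widetilde\Sigma$ is the universal cover and $N\subset\pi$ is characteristic of $p$-power index. Modulo the closure of $N$, the lifts of a mapping class correspond to the homeomorphisms of $Y$ lying over a chosen representative. So $\widehat T$ and $\widehat U$ give commuting homeomorphisms $T_Y$ and $U_Y$ over $T$ and $U$, compatibly as $Y$ varies. The order $q$ of $U_Y$ is a power of $p$. Let $\Gamma_Y$ be the dual graph of the preimage of the multicurve in $Y$, and let $Y\to\Gamma_Y$ be the collapsing map.

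\smallskip
\textbf{Step 1: $U_Y$ fixes a point of $\Gamma_Y$.}
Suppose not. Then every point stabilizer in $\langle U_Y\rangle$ lies in $\langle U_Y^p\rangle$. Working one orbit at a time on the barycentric subdivision, we obtain a continuous map
\[
f\colon Y\to\Gamma_Y\to\R/p\Z\qquad\text{with}\qquad f\circ U_Y=f+1 .
\]
Let $\varphi\colon H_1(Y,\Z)\to p\Z$ be the induced map on homology.

Some power $T_Y^m$ is a multitwist about all the curves $e$ of $\Gamma_Y$, with positive exponents $n_e$. The operator $\Theta=T_Y^m-1$ on $H_1(Y,\Z)$ therefore satisfies
\[
\xi\cdot\Theta\xi=\pm\sum_e n_e(\xi\cdot e)^2 .
\]
If $\Theta\xi=0$, then every $\xi\cdot e$ vanishes, so $\xi$ maps to zero in $H_1(\Gamma_Y,\Z)$ and $\varphi(\xi)=0$. Hence $a\varphi=\psi\circ\Theta$ for some integer $a\neq0$ and some homomorphism $\psi\colon H_1(Y,\Z)\to\Z$.

Choose $j$ with $p^j\nmid aq$, and let $Y'$ be the cover given by $N'=[N,N]N^{p^j}$. Choose homeomorphisms $\widetilde T,\widetilde U$ of $\widetilde\Sigma$ over $T_{Y'},U_{Y'}$. The deck transformation $\delta=\widetilde U^q\in N$ commutes with $\widetilde T$ modulo $N'$. So $\Theta[\delta]$ is divisible by $p^j$, and hence so is $a\varphi([\delta])$. On the other hand, a map $\widetilde f\colon\widetilde\Sigma\to\R$ over $f$ satisfies $\widetilde f\circ\widetilde U=\widetilde f+b$ with $b\equiv1\bmod p$. Thus $\varphi([\delta])=qb$, contradicting the choice of $j$.

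Since $U$ fixes no vertex, neither does $U_Y$. So the fixed point is the midpoint of an edge flipped by $U_Y$. Its image in $\Gamma'$ is flipped by $U$, and therefore $p=2$.

\smallskip
\textbf{Step 2: a distinguished edge of $\Gamma_Y$.}
Now let $Y'$ be the cover given by $[N,N]N^2$. By Step 1, $U_{Y'}$ flips an edge. We claim that all the edges it flips lie over a single edge $e_Y$ of $\Gamma_Y$.

Suppose that two of them lie over distinct edges $e_1$ and $e_2$. Join their midpoints by a path in the subdivision of $\Gamma_{Y'}$, and let $\lambda$ be the image of this path in $\Gamma_Y$, as a chain modulo $2$. The path and its translate by $U_{Y'}$ form a loop, which comes from a loop in $Y'$. Every loop in $Y'$ maps to zero in $H_1(Y,\Z/2)$, so $\lambda=U_Y\lambda$. But $\partial\lambda$ is the sum of the midpoints of $e_1$ and $e_2$, so $\lambda$ contains exactly one half of $e_1$. This is impossible, since $U_Y$ exchanges the two halves.

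It follows that $e_Y$ is stable under any lift that preserves the multicurve and commutes with $\widehat U$. In particular it is stable under $T_Y$.

\smallskip
\textbf{Step 3: parity.}
Since $\pi$ is residually a finite $2$-group, we can choose $N$ so that every curve of the multicurve is nontrivial in $\pi/N$. Let $e$ be the image of $e_Y$ in $\Gamma'$. The annulus of $e_Y$ is then $\R/d\Z\times[0,1]$ with $d$ even. On it we have
\[
T_Y(\theta,r)=(\theta+w_er+i,\ r),\qquad U_Y(\theta,r)=(i'-\theta,\ 1-r)
\]
for some integers $i,i'$. These maps commute only if $w_e+2i\equiv0\bmod d$. So $w_e$ is even, and by Step 2 the edge $e$ has the stated invariance.
\end{proof}

\section{Consequences for the section conjecture}\label{sec:consequences}

\subsection{Symmetric graphs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Construction \ref{con:TU} to $\Gamma'$ with all weights equal to $1$. Let $c'$ be the resulting multicurve, and let $c\subset c'$ consist of the uncontracted edges. Both are preserved by $U$. If $\CG$ had a section, Proposition \ref{prop:valuation} with $S=U$ would give commuting lifts of $T$ and $U$. This contradicts Proposition \ref{prop:covers}.
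\end{proof}

The rest of this section proves Theorem \ref{thm:classification}. We begin with a criterion in terms of $\Gamma$ alone.

\begin{corollary}\label{cor:intrinsic}
Let $p$ be prime. Suppose that $\Z/p$ acts on $\Gamma$, that it fixes no half-edge, and that $p\mid 2h-2$ whenever it fixes a vertex of genus $h$. Then $\CG$ has no section.
\end{corollary}

\begin{proof}
We expand each fixed vertex, say of genus $h$ and valence $n$. If $p=2$, replace it by two vertices of genus $0$ joined by $h+1$ edges, and let the involution flip these edges. If $p$ is odd, replace it by a $p$-cycle of vertices of genus $(h-1)/p$, and let $\Z/p$ rotate this cycle. Distribute the $n$ old half-edges equivariantly. The genus $h'$ and valence $n'$ of each new vertex satisfy $2h'-2+n'=(2h-2+n)/p>0$. The new graph is therefore stable, and Theorem \ref{thm:main} applies.
\end{proof}

\subsection{Existence of sections}
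We use the notation of Section \ref{sec:strata}.

\begin{lemma}\label{lem:existence}
Suppose that $G$ fixes a $\kappa$-point $P$ of the normalization of $X$, and that $G_0$ acts trivially on the component containing $P$. Then $\CG$ has a section.
\end{lemma}

\begin{proof}
By Hilbert's Theorem 90 for $G/G_0$, the cotangent line at $P$ has a $G$-invariant generator. Let $B$ be the complete local ring of $\mathscr X$ at the image of $P$. If this image is a smooth point, extend the generator to an element of $\mathfrak m_B$ and average over $G$. We obtain $B=R[[x]]$ with $x$ invariant, and the equation $x=0$ defines a $\KG$-point of $\CG$.

If the image is the node $e$, then $B=R[[x,y]]/(xy-t_e)$, where $x$ is a coordinate on the branch $P$. The ideal $(x)$ is $G$-stable, so by averaging within it we may again assume that $x$ is invariant. Let $t$ be the product of all the variables of $R$. Let $\Pi_R$ and $\Pi_B$ be the fundamental groups of $[\Spec R[1/t]/G]$ and $[\Spec B[1/t]/G]$.

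By Abhyankar's lemma \cite[XIII.5]{SGA1}, the universal cover of $\Spec R[1/t]$ is obtained by adjoining $\overline\kappa$ and all roots of the variables. That of $\Spec B[1/t]$ is obtained by adjoining these elements and all roots of $x$. So $\Pi_B\to\Pi_R$ is onto, and its kernel acts simply transitively on the compatible systems $(x^{1/n})_n$. All of $\Pi_B$ acts on these systems, because $x$ is invariant. The stabilizer of one system thus maps isomorphically to $\Pi_R$. The composite
\[
\Gal(\overline{\KG}/\KG)\to\Pi_R\to\Pi_B\to\pi_1^{\text{\'et}}(\mathscr C_{g,k})
\]
lifts the natural map to $\pi_1^{\text{\'et}}(\mathscr M_{g,k})$, and so defines a section.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:classification}: existence]
Let $\Gamma$ be a tree, or a cycle with no nontrivial automorphism. Then $G_0$ acts trivially on $\Gamma$. For a tree this holds because the leaves correspond to pairwise non-isomorphic curves. A generic stable $n$-pointed curve of genus $h$, with $n\geq1$, has no nontrivial automorphism unless $(h,n)=(1,1)$. So $G_0$ acts trivially on every component of $X$ other than the leaves of genus one.

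Suppose that $\Aut(\Gamma)$ fixes a half-edge, as it does in the case of the cycle. Then it fixes both halves of that edge. Since $g>2$, one of them does not lie on a leaf of genus one, and Lemma \ref{lem:existence} applies to it.

Suppose instead that no half-edge is fixed, but that some fixed vertex has genus $h\leq1$ and $\gcd(2h-2,m_1,\dots,m_r)=1$. This vertex is not a leaf, so its component descends to a curve over $\kappa^G$. That curve has divisors of degrees $2h-2,m_1,\dots,m_r$, hence one of degree $1$. By Riemann--Roch it has a rational point, and Lemma \ref{lem:existence} applies again.
\end{proof}

\subsection{The remaining cycles and trees}

\begin{proof}[Proof of Theorem \ref{thm:classification}: non-existence]
The automorphism group of a cycle acts freely on half-edges, and its elements of odd prime order are rotations. So Corollary \ref{cor:intrinsic} applies whenever this group is nontrivial.

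Let $\Gamma$ be a tree satisfying neither condition in (2). If $\Aut(\Gamma)$ fixes no vertex, the two sides of the central edge are isomorphic, and Theorem \ref{thm:main} applies to an involution exchanging them. Otherwise there is a fixed vertex, of genus $h$ say. The branches of the tree at this vertex fall into isomorphism classes of sizes $m_i\geq2$. If a prime $p$ divides $2h-2$ and all the $m_i$, we permute the branches in $p$-cycles and apply Corollary \ref{cor:intrinsic}.

In the remaining case $h\geq2$ and some $m_i$ is odd. Partition the branches into pairs and triples of isomorphic branches. There is at least one triple. We will combine a symmetry of order $2$ with one of order $3$.

Let $W$ be a sphere with $h+1$ holes, invariant under a rotation $\rho$ of order $3$. At most two holes are at the poles, and the others form at least one free orbit. Parametrize the non-polar boundary circles $\rho$-equivariantly. As in Construction \ref{con:TU}, join the corresponding holes of two copies of $W$ by annuli. This gives a surface $\Sigma_h$ with an involution $U$ flipping every annulus. Give weight $2$ to one free $\rho$-orbit of edges $e_1,e_2,e_3$ and weight $1$ to all other edges, and let $T$ be the resulting multitwist.

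Away from the polar annuli, $\rho$ defines a homeomorphism of order $3$ commuting with $U$. Extend $U\rho$ over the polar annuli to a homeomorphism $S_0$ of $\Sigma_h$. Then
\begin{equation}\label{eq:cube}
S_0^3=UM\quad\text{in }\Mod(h),
\end{equation}
where $M$ is a product of powers of the twists about the polar curves.

For each pair of branches choose a disc in each copy of $W$. For each triple choose a disc in each of $A_{e_1},A_{e_2},A_{e_3}$. Replace every disc by the bordered surface of the corresponding branch. The result is $\Sigma_g$, with a multicurve $c$ whose dual graph is $\Gamma$. Let $c'$ consist of $c$, the six boundary circles of the $A_{e_i}$, and the cores of the other annuli of $\Sigma_h$. After an isotopy supported inside the copies of $W$ and the $A_{e_i}$, the map $S_0$ permutes the discs of each pair and of each triple. It then extends to a homeomorphism $S$ of $\Sigma_g$ preserving $c$ and $c'$.

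Suppose that $\CG$ has a section, so that the elements of the group $\mathcal A$ in Proposition \ref{prop:valuation} have commuting lifts. Collapsing the branches gives a surjection $\pi_1(\Sigma_g)\to\pi_1(\Sigma_h)$ and a homomorphism $\mathcal A\to\Mod(h)$. The image contains $S_0$ and $M$. It contains $T$, which is the image of $\prod_{e\in c'}T_e$, and it contains $U$ by \eqref{eq:cube}. The lifts induce commuting automorphisms of $\widehat{\pi_1(\Sigma_h)}$, so $S_0$, $T$ and $U$ have pairwise commuting lifts. By Proposition \ref{prop:covers}, $S_0$ stabilizes an edge of even weight. But $S_0$ permutes $e_1,e_2,e_3$ cyclically, a contradiction.
\end{proof}

\section{Appendix: Nilpotent quotients}\label{sec:nilpotent}

\subsection{The abelian and $2$-nilpotent obstructions}

\begin{proof}[Proof of Theorem \ref{thm:nilpotent}]
Keep the notation of the proof of Theorem \ref{thm:main}.

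(1) Here $U$ fixes no point of $\Gamma'$. For $Y=\Sigma$, Step 1 of Proposition \ref{prop:covers} uses only that the lifts commute modulo $L^2\widehat\pi$. So the claim follows from Proposition \ref{prop:valuation}.

(2) The automorphism flips the central edge $e$ of the tree, and the curve $e$ cuts $\Sigma$ into two halves of genus $g/2$. The homology of the first half is carried by disjoint one-holed tori that miss the annuli. Let $F$ be a homeomorphism supported on these tori and acting by $-1$ on their homology. Then $S=UF$ preserves $c$, $c'$ and $e$, and $S^2=-1$ on $H=\widehat\pi/L^2\widehat\pi$. By Proposition \ref{prop:valuation} it suffices to show that no lifts $\widehat S$ of $S$ and $\widehat T$ of $T_e$ commute modulo $L^3\widehat\pi$. We compute modulo $L^3\widehat\pi$ from now on.

Fix a strip in $\widetilde\Sigma$ over $A_e$. Let $T_1$ and $T_2$ be the lifts of $T_e$ that are the identity on its first and second boundary line, respectively. Then $T_2=\gamma T_1$, where $\gamma\in L^2\pi$ is a loop around $e$. Each $T_i$ fixes the fundamental group of one half and conjugates that of the other by $\gamma^{\pm1}$, so it centralizes $\widehat\pi/L^3\widehat\pi$. A lift of $S$ preserving the strip conjugates $T_1$ to $T_2$, and hence so does $\widehat S$.

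Write $\widehat T=yT_1$ with $y\in\widehat\pi$. If $\widehat S$ and $\widehat T$ commute, then
\begin{equation}\label{eq:heis}
(\widehat Sy\widehat S^{-1})\,\gamma=y .
\end{equation}
The image of $y$ in $H$ is thus fixed by $S$, and so by $S^2=-1$. Hence $y\in L^2\widehat\pi$. Now $L^2\widehat\pi/L^3\widehat\pi=\bigwedge^2H/\langle\sum_{i=1}^ga_i\wedge b_i\rangle$ for a symplectic basis $a_i,b_i$. So the intersection form induces a $\Mod(g)$-invariant homomorphism $\iota\colon L^2\widehat\pi/L^3\widehat\pi\to\Z/g$. Equation \eqref{eq:heis} gives $\iota(\gamma)=0$. But $\gamma$ bounds a subsurface of genus $g/2$, so $\iota(\gamma)=g/2\neq0$.
\end{proof}

\subsection{Divisor classes of degree one}

\begin{corollary}\label{cor:pic}
Let $g>2$ be even, and let $Q$ be the function field of $\mathbf{Pic}^1_{\mathscr C_g/\mathscr M_g}$ over $k$. Then the universal curve over $Q$ has no section modulo $L^3$.
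\end{corollary}

\begin{proof}
Let $\Gamma$ consist of two vertices of genus $g/2$ joined by an edge. In the notation of Section \ref{sec:strata}, the group $G_0$ is trivial, $R$ is a discrete valuation ring, $\mathscr X$ is regular, and $X=X_1\cup X_2$ has one node $P$. Line bundles of bidegree $(1,0)$ form a smooth projective model of $\Pic^1$ over $R$. Tensoring with $\mathscr O(X_2)$ identifies the model of bidegree $(0,1)$ with this one, and takes $(\mathscr O,\mathscr O(P))$ to $(\mathscr O(P),\mathscr O)$. So $G$ acts on the model and fixes the latter point. By \'etale descent and Hensel's lemma, $\Pic^1$ of $\CG$ has a $\KG$-point.

Expanding functions at this point embeds $Q$ in $\KG((s_1))\cdots((s_g))$ over $k(\mathscr M_g)$. In characteristic zero, the surjection from the absolute Galois group of this field to that of $\KG$ splits. A section modulo $L^3$ over $Q$ would therefore give one over $\KG$, contradicting Theorem \ref{thm:nilpotent}(2).
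\end{proof}

\begin{thebibliography}{LLSS23}

\bibitem[AV02]{AV} D.~Abramovich and A.~Vistoli, \emph{Compactifying the space of stable maps}, J. Amer. Math. Soc. \textbf{15} (2002).

\bibitem[And74]{Anderson} M.~P.~Anderson, \emph{Exactness properties of profinite completion functors}, Topology \textbf{13} (1974).

\bibitem[ACG11]{ACG} E.~Arbarello, M.~Cornalba and P.~Griffiths, \emph{Geometry of algebraic curves, Volume II}, Springer, 2011.

\bibitem[Che17]{Chen} L.~Chen, \emph{The universal surface bundle over the Torelli space has no sections}, arXiv:1710.00786.

\bibitem[Del89]{Deligne} P.~Deligne, \emph{Le groupe fondamental de la droite projective moins trois points}, in: Galois groups over $\mathbb Q$, Springer, 1989.

\bibitem[DM69]{DM} P.~Deligne and D.~Mumford, \emph{The irreducibility of the space of curves of given genus}, Publ. Math. IH\'ES \textbf{36} (1969).

\bibitem[EP05]{EP} A.~J.~Engler and A.~Prestel, \emph{Valued fields}, Springer, 2005.

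\bibitem[Hai11]{Hain} R.~Hain, \emph{Rational points of universal curves}, J. Amer. Math. Soc. \textbf{24} (2011).

\bibitem[Har13]{Harpaz} Y.~Harpaz, \emph{The section conjecture for graphs and conical curves}, arXiv:1304.7213.

\bibitem[HM11]{HM} Y.~Hoshi and S.~Mochizuki, \emph{On the combinatorial anabelian geometry of nodally nondegenerate outer representations}, Hiroshima Math. J. \textbf{41} (2011).

\bibitem[HM24]{HM4} Y.~Hoshi and S.~Mochizuki, \emph{Topics surrounding the combinatorial anabelian geometry of hyperbolic curves IV: discreteness and sections}, Nagoya Math. J. (2024).

\bibitem[HK14]{HK} J.~H.~Hubbard and S.~Koch, \emph{An analytic construction of the Deligne--Mumford compactification of the moduli space of curves}, J. Differential Geom. \textbf{98} (2014).

\bibitem[LLSS23]{LLSS} W.~Li, D.~Litt, N.~Salter and P.~Srinivasan, \emph{Surface bundles and the section conjecture}, Math. Ann. \textbf{386} (2023). Statements and numbering are cited from arXiv:2010.07331.

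\bibitem[LW26]{LW} M.~Luo and T.~Watanabe, \emph{The section conjecture for generic pointed curves}, arXiv:2610.24986.

\bibitem[Moc11]{Moc} S.~Mochizuki, \emph{Comments on a combinatorial version of the section conjecture and the main theorem of Pop--Stix}, note on the author's web page, 2011.

\bibitem[Oda97]{Oda} T.~Oda, \emph{Etale homotopy type of the moduli spaces of algebraic curves}, in: Geometric Galois actions 1, Cambridge University Press, 1997.

\bibitem[PS17]{PS} F.~Pop and J.~Stix, \emph{Arithmetic in the fundamental group of a $p$-adic curve. On the $p$-adic section conjecture for curves}, J. Reine Angew. Math. \textbf{725} (2017).

\bibitem[SGA1]{SGA1} A.~Grothendieck, \emph{Rev\^etements \'etales et groupe fondamental}, Lecture Notes in Math. 224, Springer, 1971.

\bibitem[ZM89]{ZM} P.~A.~Zalesskii and O.~V.~Mel'nikov, \emph{Subgroups of profinite groups acting on trees}, Math. USSR-Sb. \textbf{63} (1989).

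\end{thebibliography}

\end{document}
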